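\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pt}[1]{[\![#1]\!]}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{state}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}
\newcommand{\pf}[1]{\par\smallskip\noindent{\bf #1}\ }

\title{A splitting theorem and dimension-free regularity\\ for branched minimal immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{Contents}
\smallskip
{\small
\begin{center}
\begin{tabular}{ll}
\S0 & Introduction\\
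\S1 & Preliminaries\\
\S2 & Homogeneous stationary maps of degree less than 1\\
\S3 & $Q$-valued $C^1$ harmonic functions---Part I: splitting\\
\S4 & $Q$-valued $C^1$ harmonic functions---Part II: the lowest frequency\\
\S5 & Regularity for stationary graphs\\
\S6 & Appendix: A tail estimate
\end{tabular}
\end{center}}

\section*{Introduction}

Simon and Wickramasekera \cite{SW16} proved that a 2-valued $C^{1,\sigma}$ function on a ball in $\R^n$, with values in $\R^k$ and with stationary graph, is of class $C^{1,1/2}$, and that its branch set has dimension at most $n-2$. The exponent is the same for all $n$ and $k$. The reason is that the homogeneous 2-valued harmonic function of lowest degree depends on only two variables.

Much of this theory now exists for any number $Q$ of sheets. Luchese \cite{Luc26a}, using the stratification of Krummel, Minter and Wickramasekera \cite{KMW26}, has extended the dimension bound. Stanbury \cite{Sta26} has shown that the derivative of a $Q$-valued $C^1$ harmonic function minimizes energy in the sense of Almgren \cite{Alm00}. For $n,Q\ge3$, however, the H\"older exponents in these works depend on $n$. They come from a compactness argument in \cite{Luc26a} and from Almgren's estimate in \cite{Sta26}, and the optimal exponent is unknown \cite[Remark 1.5(d)]{Sta26}. The reduction to two variables is no longer available, and these results leave open the possibility that branch points become arbitrarily rough as $n\to\infty$.

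Here we show that this does not happen, and that in fact \emph{every branch point of frequency less than $2$ is modelled on a function of boundedly many variables}. Precisely, Theorem 3.1 says that a real $Q$-valued $C^1$ harmonic function on $\R^n$ which is homogeneous of degree $\beta\in(1,2)$ depends on fewer than
$$\frac{3(Q-1)}{2-\beta}$$
linear variables, however large $n$ is. For $\R^k$-valued functions the square of this number is a bound, for every $k$. No symmetry is assumed, and nothing is assumed about the branch set. The threshold $2$ is sharp, and for $k=1$ so is the linear growth in $Q$. The statement is reminiscent of the splitting expected of vector bundles of small rank on projective spaces of large dimension.

It follows that the set of frequencies below $2-\delta$ stops changing once $n\ge3(Q-1)/\delta$. The optimal H\"older exponent for $Q$-valued harmonic functions is the same in all dimensions $n\ge Q+1$ (Corollary 3.4). For $Q=2$ we find that in no dimension is there a frequency strictly between $3/2$ and $(1+\sqrt5)/2$ (Theorem 3.3). The corresponding gap in \cite[Lemma 4.2]{SW16} has an unspecified width depending on $n$.

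We then prove, in Theorems 4.1 and 5.4, that \emph{any $Q$-valued $C^{1,\sigma}$ function with stationary graph is locally $C^{1,\alpha}$ with}
$$\alpha=\frac{c}{Q^3(\log Q)^2},$$
\emph{where $c>0$ is an absolute constant.} This holds in all dimensions and codimensions, and it applies to branched stable minimal hypersurfaces near their flat points. For $Q=3$ one can take $\alpha=1/4$. The example $z^{1+1/Q}$ suggests that the best exponent is $1/Q$. We do not prove this, and we do not expect the power $Q^3$ to be optimal. We do reduce the question, for each $Q$, to homogeneous harmonic functions on $\R^{Q+1}$.

The main tool is the single-valued matrix function $S=\sum_jD\varphi_j\otimes D\varphi_j$ attached to a homogeneous solution $\varphi$. It has rank at most $Q-1$ at each point, while the rank of its mean over the sphere is the number of variables on which $\varphi$ depends. If that number is large then $S$ must oscillate. We show that very little of the oscillation can lie in the linear spherical harmonics, and this forces $\beta$ to be close to $2$. Studying a space of harmonic sections through its reproducing kernel is familiar from work of Colding and Minicozzi \cite{CM97} and Li \cite{Li97}, whose bounds involve the dimension. Our estimate of the linear part is in the spirit of the universal eigenvalue inequalities (see \cite{Ash02}).

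The lower bound for the exponent combines the Gaussian form of the monotonicity formula \cite{Str88} with the John--Nirenberg inequality for martingales \cite{Gar73}. Together they show that if $\beta$ is very close to $1$, then the gradients of two groups of sheets stay apart outside an exponentially small set. A divergence identity shows that so small a set cannot carry the flux which must pass between the groups. This identity uses the fact that the Hessian is symmetric and trace-free, which is also the key structure in \cite{Luc26a} and \cite{Sta26}. The passage to minimal graphs is a blow-up argument of the usual kind, based on the Schauder estimate of \cite{Luc26a}.

\section*{1\quad Preliminaries}

Throughout, $n,Q\ge2$ unless we say otherwise, and $B_\rho$ is the open ball of radius $\rho$ about $0\in\R^n$. We write $\A_Q(\R^k)$ for the space of unordered $Q$-tuples $P=\sum_j\pt{p_j}$ in $\R^k$, with the metric
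$$\G(P,P')^2=\min_{\pi}\sum_j|p_j-p'_{\pi(j)}|^2,$$
and we put $|P|^2=\sum_j|p_j|^2$. We refer to \cite{DS11} for $Q$-valued Sobolev functions. The index $j$ always runs over the sheets.

A $Q$-valued function $u$ is $C^1$ if it is differentiable and its jet $\sum_j\pt{(u_j,Du_j)}$ is continuous. It is $C^{1,\sigma}$ if in addition $Du=\sum_j\pt{Du_j}$ is $\sigma$-H\"older. Its \emph{jet graph} $J_u$ is the set of triples $(x,u_j(x),Du_j(x))$. The \emph{branch set} $\B_u$ is the closed set of points near which $u$ is not a sum of $Q$ single-valued $C^1$ functions. We say that $u$ \emph{splits} on a ball if it is there the sum of two $C^1$ functions with fewer values and with disjoint jet graphs.

We use the following elementary facts \cite[\S2]{Luc26a}. Along a segment, the jet has $Q$ continuous selections, and each is the jet of a $C^1$ function of one variable. If the jet at $x$ has two distinct values then $u$ splits near $x$. Bounded sets in $C^{1,\sigma}$ are locally precompact in $C^1$. We also use the observation that a connected set covered by $Q$ balls of radius $\delta$ has diameter at most $2Q\delta$. This shows, for example, that the summands of a split $C^{1,\sigma}$ function are $C^{1,\sigma}$.

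We call a $Q$-valued $C^1$ function $v$ \emph{harmonic} if
$$\int\sum_jDv_j\cdot D\bigl(\psi(x,v_j)\bigr)=0\leqno{\bf1.1}$$
for all $C^1$ maps $\psi$ with compact support in $x$. This property passes to the components of $v$ and to $C^1$ limits, and it is unaffected by subtracting a single-valued affine function. By \cite{Luc26a}, a harmonic $v$ is in $W^{2,2}_{\rm loc}$ and its sheets have trace-free Hessians. Thus off $\B_v$ it is locally a sum of $Q$ smooth harmonic functions. By \cite[Theorems 1.1 and 1.3]{Sta26},
$$\dim_{\mathcal H}\B_v\le n-2,\quad\text{and}\quad w=Dv\ \text{ is locally Dirichlet minimizing.}\leqno{\bf1.2}$$
In particular $w$ satisfies 1.1 with $w$ in place of $v$, and also
$$\int\sum_j\bigl(|Dw_j|^2\delta_{ab}-2D_aw_j\cdot D_bw_j\bigr)D_a\zeta^b=0,\qquad\zeta\in C^1_c.\leqno{\bf1.3}$$

If $\varphi$ is harmonic and homogeneous of degree $\beta$ then $w=D\varphi$ satisfies $x\cdot Dw_j=(\beta-1)w_j$ off $\B_\varphi$. Let $\F(n,Q)$ be the set of $\beta>1$ for which there is such a $\varphi$ on $\R^n$, real-valued and not identically zero. Let
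$$\gamma(n,Q)=\inf\F(n,Q)-1.\leqno{\bf1.4}$$
The sets $\F(n,Q)$ increase with $n$ and with $Q$. The function $\re(x_1+ix_2)^{1+1/Q}$ shows that $\gamma(n,Q)\le1/Q$. For $n=2$ every frequency is a rational number with denominator at most $Q$, by \cite[Proposition 5.1]{DS11} applied to $w$. Hence $\gamma(2,Q)=1/Q$.

\begin{state}{1.5 Lemma.}
If $v:B_1\to\A_Q(\R^k)$ is harmonic, $v(0)=Q\pt0$ and $Dv(0)=Q\pt0$, then
$$\sup_{B_\rho}|Dv|\le C\rho^{\gamma(n,Q)}\sup_{B_1}|Dv|,\qquad0<\rho<1,$$
where $C=C(n,k,Q)$.
\end{state}

\pf{Proof:} We may suppose that $w=Dv$ is not identically zero. We apply the theory of minimizers \cite[Chapter 3]{DS11} to $w$. Its frequency function at $0$ is nondecreasing, with a limit $\alpha_0>0$ at radius zero. A sequence of normalized rescalings of $w$ is locally bounded in a H\"older norm and converges to a nonzero map homogeneous of degree $\alpha_0$.

The corresponding rescalings of $v$ subconverge in $C^1$ to a nonzero harmonic function $\varphi$ with $\varphi(0)=Q\pt0$. Integration along rays shows that $\varphi$ is homogeneous of degree $1+\alpha_0$. One of its components is nonzero, so $\alpha_0\ge\gamma(n,Q)$. By monotonicity of the frequency, $\rho^{-2\gamma(n,Q)}$ times the mean of $|w|^2$ over $\partial B_\rho$ is nondecreasing. Since $|w|^2$ is subharmonic, the lemma follows.

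\section*{2\quad Homogeneous stationary maps of degree less than 1}

In this section $w$ need not be a gradient. We write $\av f$ for the mean of $f$ over $S^{n-1}$ and $\nabla$ for the gradient on $S^{n-1}$. The Cartesian components of $\nabla$ are $\nabla_1,\dots,\nabla_n$, so that $\sum_lx_l\nabla_l=0$. Matrices carry the Hilbert--Schmidt inner product. If $f$ is homogeneous of degree $p>0$ and $\Delta f\in L^1_{\rm loc}$, then testing with radial functions gives
$$\av{\Delta f}=p(p+n-2)\av f.\leqno{\bf2.1}$$

\begin{state}{2.2 Lemma.}
Let $w:\R^n\to\A_Q(\R^m)$ be continuous, locally $W^{1,2}$, not identically zero and homogeneous of degree $\alpha\in(0,1)$, and suppose that $w$ satisfies 1.1. Let $M$ be the dimension of the linear span of all its values, and let $\lambda=\alpha(\alpha+n-2)$. Then
\begin{align*}
\tag*{\rm(i)}2\lambda&\ge(n-1)\Bigl(1-\frac{Q-1}M\Bigr),\\
\tag*{\rm(ii)}\frac{(n-\lambda)M}{n(Q-1)}&\le1+\frac{2(n+1)\lambda}{4\lambda+(n-1)^2},\\
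\tag*{\rm(iii)}M&<\frac{3(Q-1)}{1-\alpha}.
\end{align*}
\end{state}

\pf{Proof:} The sum $\sum_jw_j$ is a single-valued harmonic function of non-integer degree, so it vanishes. The hypotheses are preserved by linear changes of the target. We may therefore assume that $m=M$ and that the matrix function
$$S=\sum_jw_j\otimes w_j$$
has $\av S=I$. At each point $S$ is nonnegative and has rank at most $Q-1$. Hence
$$Y:=\av{|S|^2}\ge\frac{\av{(\tr S)^2}}{Q-1}\ge\frac{M^2}{Q-1}.\leqno{(1)}$$

Take $\psi(x,y)=\zeta(x)Ly$ in 1.1, with $L$ a symmetric matrix. This gives
$$\Delta S=2H,\qquad H=\sum_{j,l}D_lw_j\otimes D_lw_j.$$
On $S^{n-1}$ we have $H=H'+\alpha^2S$, where $H'=\sum_{j,l}\nabla_lw_j\otimes\nabla_lw_j\ge0$. Applying 2.1 to $\tr S$ we obtain
$$\Bigl\langle\sum_j|\nabla w_j|^2\Bigr\rangle=\lambda M.\leqno{(2)}$$

Since $S$ is continuous and locally $W^{1,2}$, we may test the equation $\Delta S=2H$ with $\zeta S$. This gives $\Delta|S|^2=2|DS|^2+4S\cdot H$. On the sphere $|DS|^2=|\nabla S|^2+4\alpha^2|S|^2$. Also $S\cdot H'\ge0$, because both matrices are nonnegative. So 2.1 yields $4\alpha(4\alpha+n-2)Y\ge2\av{|\nabla S|^2}+12\alpha^2Y$, that is,
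$$\av{|\nabla S|^2}\le2\lambda Y.\leqno{(3)}$$
The Poincar\'e inequality gives $\av{|\nabla S|^2}\ge(n-1)(Y-M)$. Together with (1) and (3) this proves (i).

For (ii) we estimate the linear part of $S$. Put $K_l=\av{x_lS}$ and $\kappa=\sum_l|K_l|^2$. The projection of $S$ onto the spherical harmonics of degree $1$ is $n\sum_lx_lK_l$, and its mean square is $n\kappa$. Since $-\Delta_{S^{n-1}}x_l=(n-1)x_l$,
$$(n-1)K_l=\av{\nabla_lS}=\Bigl\langle\sum_j\bigl(w_j\otimes\nabla_lw_j+\nabla_lw_j\otimes w_j\bigr)\Bigr\rangle.\leqno{(4)}$$

Choose a measurable labelling of the sheets. Consider families $F=(F_{jl})$ of $\R^M$-valued functions on the sphere, with inner product $(F,F')=\av{\sum_{j,l}F_{jl}\cdot F'_{jl}}$. Let
$$X_{jl}=x_lw_j,\qquad V_{jl}=\nabla_lw_j,\qquad Z_{jl}=K_lw_j.$$
Then $(X,V)=0$ because $\sum_lx_l\nabla_l=0$. From $\av S=I$, (2) and (4),
$$(X,X)=M,\quad(V,V)=\lambda M,\quad(Z,Z)=(Z,X)=\kappa,\quad(Z,V)=\tfrac12(n-1)\kappa.$$
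Bessel's inequality for $Z$ now reads $\kappa\ge\kappa^2/M+(n-1)^2\kappa^2/(4\lambda M)$. Thus
$$\kappa\le\frac{4\lambda M}{4\lambda+(n-1)^2}.\leqno{(5)}$$

The first two nonzero eigenvalues of the sphere are $n-1$ and $2n$. Hence, by (3),
$$2\lambda Y\ge(n-1)n\kappa+2n(Y-M-n\kappa),$$
or equivalently $(n-\lambda)Y\le nM+\frac12n(n+1)\kappa$. Since $\lambda<n$, (ii) follows from (1) and (5).

Finally, $\lambda<\alpha(n-1)$. So $n-\lambda>(1-\alpha)n$, and the right side of (ii) is at most
$$1+\frac{2(n+1)\alpha}{4\alpha+n-1}\le3.$$
This proves (iii).

\pf{2.3 Remarks: (1)} For $Q=n=2$ and $w=D\re(x_1+ix_2)^{3/2}$ we have $M=2$ and $\lambda=1/4$, and equality holds in both (i) and (ii).

\pf{(2)} The lemma applies to Almgren's tangent maps. A homogeneous Dirichlet minimizer of degree $\alpha<1$ takes its values in a subspace of dimension less than $3(Q-1)/(1-\alpha)$, whatever the dimensions of the domain and the target.

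\section*{3\quad $Q$-valued $C^1$ harmonic functions---Part I: splitting}

For a harmonic function $\varphi$ on $\R^n$, let $Z(\varphi)$ be the subspace of those $e\in\R^n$ for which $D_e\varphi_j\equiv0$ on all sheets. Let $N(\varphi)$ be its codimension. Selecting jets along lines shows that $\varphi(x+e)=\varphi(x)$ for $e\in Z(\varphi)$. Thus $\varphi$ is the pull-back of its restriction to $Z(\varphi)^\perp\cong\R^{N(\varphi)}$, and this restriction is again harmonic.

\begin{state}{3.1 Theorem.}
Let $\varphi:\R^n\to\A_Q(\R^k)$ be harmonic and homogeneous of degree $\beta\in(1,2)$, and put $N_*=3(Q-1)/(2-\beta)$. Then $N(\varphi)<N_*$ if $k=1$, and $N(\varphi)<N_*^2$ for every $k$. In particular, for each $\delta\in(0,1)$ the set $\F(n,Q)\cap(1,2-\delta]$ is the same for all $n\ge3(Q-1)/\delta$.
\end{state}

\pf{Proof:} We may assume $\varphi\not\equiv0$. By 1.2, Lemma 2.2 applies to $w=D\varphi$ with $\alpha=\beta-1$. If $k=1$ the values of $w$ span $Z(\varphi)^\perp$. So $M=N(\varphi)$, and 2.2(iii) is the first assertion. The last assertion follows from it.

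For general $k$ the values of $w$ span a space of dimension $M<N_*$. Choose $M$ of the coordinate functions on $\R^{kn}$ whose restrictions form a basis of the dual of this space. They involve a set $\mathcal K$ of at most $M$ components of $\varphi$. Every derivative $D_a\varphi_j^\nu$ is then a linear combination of the derivatives $D_b\varphi_j^{\nu'}$, $\nu'\in\mathcal K$, with coefficients independent of $x$ and $j$.

Let $e\in\bigcap_{\nu'\in\mathcal K}Z(\varphi^{\nu'})$. Off $\B_\varphi$ we have $D_eD_b\varphi_j^{\nu'}=D_bD_e\varphi_j^{\nu'}=0$ for $\nu'\in\mathcal K$. Therefore $D_eD_a\varphi_j^\nu=0$ for all $a$ and $\nu$, and so
$$(\beta-1)D_e\varphi_j^\nu=x\cdot DD_e\varphi_j^\nu=0.$$
By continuity $e\in Z(\varphi)$. Each $Z(\varphi^{\nu'})$ has codimension less than $N_*$, so $N(\varphi)<N_*^2$.

\pf{3.2 Remark:} There is no such bound for $\beta=2$, as one sees from a nondegenerate harmonic quadratic form. For $\beta=3/2$, take the $\lfloor Q/2\rfloor$ two-valued functions $\pm\re(x_{2i-1}+\sqrt{-1}\,x_{2i})^{3/2}$ as the sheets of $\varphi$, with one zero sheet if $Q$ is odd. Then $N(\varphi)\ge Q-1$. For homogeneous solutions with more complicated branch sets see \cite{TW20} and \cite{FMM26}.

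\medskip
In the rest of this section $\varphi$ is real-valued and not identically zero, has degree $1+\alpha\in(1,2)$, and $N=N(\varphi)$. We have $N\ge2$, since a harmonic function of one variable has locally affine sheets. After restricting $\varphi$ to $Z(\varphi)^\perp$ we can use Lemma 2.2 with $n=M=N$ and $\lambda=\alpha(\alpha+N-2)$.

\begin{state}{3.3 Theorem.}
If $Q=2$ and $\varphi$ has degree less than $(1+\sqrt5)/2$, then $N=2$ and the degree is $3/2$. Hence, after a rotation, $\varphi$ is a constant multiple of $\pm\re(x_1+ix_2)^{3/2}$.
\end{state}

\pf{Proof:} For $Q=2$, 2.2(ii) becomes
$$(N-1-\lambda)\Bigl(4+\frac{(N-1)^2}\lambda\Bigr)\le2(N+1).\leqno{(1)}$$
If $N=3$ this says that $\lambda^2+\lambda\ge2$. Then $\alpha(\alpha+1)=\lambda\ge1$, so $1+\alpha\ge(1+\sqrt5)/2$, contrary to hypothesis.

Suppose $N\ge4$. Since $\alpha<5/8$, we have $\lambda\le\frac58(N-\frac{11}8)$. The first factor in (1) is then at least $\frac38N-\frac9{64}>\frac43$. The second is at least $4+\frac85(N-1)$. Their product exceeds $\frac{32}{15}N+\frac{16}5$, contradicting (1).

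So $N=2$, and the degree, having denominator at most $2$, is $3/2$. The form of $\varphi$ follows from \cite[Lemma 4.1]{SW16}.

\begin{state}{3.4 Corollary.}
If $\alpha\le1/Q$ then $N\le Q+1$. Consequently
$$\gamma(n,Q)=\gamma(Q+1,Q)\quad\text{for all }n\ge Q+1.$$
Moreover $\gamma(n,3)\ge(\sqrt{21}-3)/6>1/4$ for all $n$.
\end{state}

\pf{Proof:} The case $Q=2$ is contained in 3.3. Let $Q\ge3$ and suppose $N\ge Q+2$. If $Q\ge4$ then 2.2(i) gives
$$2\lambda\ge\frac{3(N-1)}{Q+2}\ge\frac{2(N-1)}Q,$$
whereas $\lambda<(N-1)/Q$. If $Q=3$ then 2.2(i) and $\alpha\le1/3$ give $(N-2)(\frac13-\frac1N)\le\frac29$, which is false for $N\ge5$. So $N\le Q+1$. As $\gamma(n,Q)\le1/Q$, the second assertion follows.

For the last, let $Q=3$ and $\alpha\le1/3$. If $N=2$ then $\alpha=1/3$. If $N=3$ then 2.2(i) gives $\alpha(\alpha+1)\ge1/3$, and if $N=4$ it gives $\alpha(\alpha+2)\ge3/4$. In each case $\alpha\ge(\sqrt{21}-3)/6$.

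\section*{4\quad $Q$-valued $C^1$ harmonic functions---Part II: the lowest frequency}

\begin{state}{4.1 Theorem.}
There is an absolute constant $c>0$ such that, for all $n,Q\ge2$,
$$\gamma(n,Q)\ge\frac c{Q^3(\log Q)^2}.$$
\end{state}

Let $\varphi\not\equiv0$ be real-valued, harmonic and homogeneous of degree $1+\alpha$, with $0<\alpha\le1/Q$. By 3.4 we may assume $n\le Q+1$. Put $w=D\varphi$, so that $\sum_jw_j=0$.

Let $\mu$ be the standard Gaussian measure on $\R^n$ and $k_t$ the Gaussian density of covariance $tI$. Write $P_tf=k_t*f$. We normalize $\varphi$ so that $\int|w|^2d\mu=Q$, and we put $\varepsilon=\int|Dw|^2d\mu$. By homogeneity all the functions below are integrable against every Gaussian, and this justifies the integrations by parts. In this section $C$ denotes absolute constants.

\begin{state}{4.2 Lemma.}
{\rm(i)} $\varepsilon=\alpha Q$ and $\int|w|^4d\mu\le3Q^2$.

\noindent{\rm(ii)} There is $P\in\A_Q(\R^n)$ with $\sum_jp_j=0$ and $\int\G(w,P)^2d\mu\le4\varepsilon$.

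\noindent{\rm(iii)} If $R\ge1$, $|x_0|\le R$ and $0<t\le1$, then
$$t\,P_t|Dw|^2(x_0)\le e\,\bigl((n+1)R^2\bigr)^\alpha\varepsilon.$$
\end{state}

\pf{Proof:} (i) If $f$ is homogeneous of degree $p$ then $\int\Delta f\,d\mu=\int x\cdot Df\,d\mu=p\int f\,d\mu$. Take $f=|w|^2$. Since $\Delta f=2|Dw|^2$, we get $\varepsilon=\alpha Q$. Next, $|Df|^2\le4f|Dw|^2$, so
$$\Delta f^2=2|Df|^2+4f|Dw|^2\ge3|Df|^2.$$
The Gaussian Poincar\'e inequality now gives $\int f^2d\mu-Q^2\le\frac43\alpha\int f^2d\mu$. As $\alpha\le1/2$, this proves (i).

(ii) We use the rotation argument of Maurey and Pisier \cite{Pis86}. Let $x,x'$ be independent with law $\mu$, and let $x_\theta=x\cos\theta+x'\sin\theta$. For each $\theta$, the vectors $x_\theta$ and $\dot x_\theta$ are independent with law $\mu$. By 1.2, the pairs $(x,x')$ for which the curve $x_\theta$ meets $\B_\varphi$ form a set of dimension at most $2n-1$. So almost surely $w$ has smooth sheets along the curve, and
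$$\G(w(x),w(x'))^2\le\frac\pi2\int_0^{\pi/2}\sum_j|Dw_j(x_\theta)\dot x_\theta|^2\,d\theta.$$
The expectation of the right side is $\pi^2\varepsilon/4$. We can thus take $P=w(x')$ for a suitable $x'$.

(iii) Put $y=x-x_0$ and take $\zeta=y\,k_t(y)$ in 1.3. This gives
$$\frac d{dt}\bigl(t\,P_t|Dw|^2(x_0)\bigr)=\frac1t\int\sum_j|y\cdot Dw_j|^2\,k_t(y)\,dx\ge0.$$
Let $T=nR^2$ and $T'=(n+1)R^2$. For every $x$,
$$\frac{k_T(x-x_0)}{k_{T'}(x)}\le\Bigl(1+\frac1n\Bigr)^{n/2}\exp\frac{|x_0|^2}{2(T'-T)}\le e.$$
Hence $t\,P_t|Dw|^2(x_0)\le T\,P_T|Dw|^2(x_0)\le e\,T'P_{T'}|Dw|^2(0)$. By homogeneity the last expression equals $e\,(T')^\alpha\varepsilon$.

\medskip
The next lemma is the only point in this section, apart from the reduction to $n\le Q+1$, at which it matters that $w$ is the gradient of a harmonic function. We write $w_j^1$ for the first coordinate of $w_j$.

\begin{state}{4.3 Lemma.}
If $\psi:\R\to\R$ is $C^1$, with $\psi$ and $\psi'$ bounded, then
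$$\alpha\int\sum_j\psi(w^1_j)\,w^1_j\,d\mu=\int\sum_j\psi'(w_j^1)\,Dw_j^1\cdot\bigl(x_1w_j-(x\cdot w_j)e_1\bigr)\,d\mu.$$
\end{state}

\pf{Proof:} Let $V_j=x_1w_j-(x\cdot w_j)e_1$. Off $\B_\varphi$ the matrix $Dw_j$ is symmetric and trace-free, so
$$\dvg V_j=x_1\dvg w_j-x\cdot D_1w_j=-x\cdot Dw_j^1=-\alpha w_j^1.$$
The single-valued field $V=\sum_j\psi(w^1_j)V_j$ is locally $W^{1,2}$ and satisfies $x\cdot V=0$. Therefore $\int\dvg V\,d\mu=\int x\cdot V\,d\mu=0$, which is the assertion.

\pf{Proof of Theorem 4.1:} Define $\Lambda$ by
$$\alpha=\Lambda^{-2}Q^{-3},\qquad\text{so that}\qquad\sqrt\varepsilon=(\Lambda Q)^{-1}.$$
We must show that $\Lambda\le C\log Q$, and we may assume $\Lambda\ge36$. Let $P$ be as in 4.2(ii), and let $f=\G(w,P)$. Then $|Df|\le|Dw|$ almost everywhere, and $\int f\,d\mu\le2\sqrt\varepsilon$.

We first find a gap in $P$. By the triangle inequality $|P|\ge\sqrt Q-2\sqrt\varepsilon\ge\frac12\sqrt Q$, so $r=\max_j|p_j|\ge\frac12$. After a rotation, $p_1=re_1$. Since $\sum_jp_j=0$, some $p_j^1$ is negative. Hence there is an interval
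$$(a,a+3g)\subset(0,r),\qquad g=\frac r{3Q}\ge\frac1{6Q},\leqno{(1)}$$
which contains none of the numbers $p_j^1$.

Next we show that the set $\Omega=\{f\ge g\}$ is exponentially small. Take $R^2=2n\Lambda$. Since $n\le Q+1$,
$$\alpha\log\bigl((n+1)R^2\bigr)\le\Lambda^{-2}Q^{-3}\log(6Q^2\Lambda)\le1.$$
So 4.2(iii) gives $t\,P_t|Df|^2\le9\varepsilon$ on $\overline B_R$ for $0<t\le1$. By (1), $g\ge\Lambda\sqrt\varepsilon/6$. We apply the lemma of the Appendix with $K=3\sqrt\varepsilon$ and $i=\lfloor\Lambda/36-1/3\rfloor$, and obtain
$$\mu(\Omega)\le4^{-i}+2ne^{-\Lambda}\le CQe^{-\Lambda/36}.\leqno{(2)}$$
If $\mu(\Omega)\ge\frac12$ we are done, so assume $\mu(\Omega)<\frac12$.

Now choose $\psi$ with $\psi=0$ on $(-\infty,a+g]$, $\psi=1$ on $[a+2g,\infty)$, and $0\le\psi'\le2/g$. Since $a\ge0$, the integrand on the left of 4.3 is nonnegative. Off $\Omega$, the values of $w$ can be matched with those of $P$ with errors less than $g$. There $\psi'(w_j^1)=0$ for all $j$, and some sheet has $w_j^1>r-g\ge\max\{a+2g,\frac13\}$. So the left side of 4.3 is at least $\alpha/6$, and the right side is an integral over $\Omega$. By H\"older's inequality and 4.2(i),
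$$\frac\alpha6\le\frac4g\int_\Omega|Dw|\,|w|\,|x|\,d\mu\le\frac4g\,\sqrt\varepsilon\,\|w\|_{L^4(\mu)}\|x\|_{L^8(\mu)}\,\mu(\Omega)^{1/8}\le\frac{CQ}\Lambda\,\mu(\Omega)^{1/8},$$
where we used $\|x\|_{L^8(\mu)}\le C\sqrt n$. Inserting (2) and the definition of $\Lambda$, we find
$$1\le C\Lambda Q^5e^{-\Lambda/288}.$$
Hence $\Lambda\le C\log Q$, as required.

\section*{5\quad Regularity for stationary graphs}

We now consider $Q$-valued functions $u$, locally $C^{1,\sigma}$ for some $\sigma>0$, whose graph varifold (counted with multiplicity) is stationary. We need three known facts.

First, $\dim_{\mathcal H}\B_u\le n-2$ \cite{Luc26a}, and off $\B_u$ each sheet is a smooth solution of the minimal surface system \cite{Luc26b}. If $u$ splits, each summand is therefore stationary away from a closed set of $\mathcal H^{n-1}$-measure zero. The gradients are locally bounded, so the usual cut-off argument shows that each summand is stationary.

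Second, there is the small-slope Schauder estimate of \cite{Luc26a}. If $\sigma$ is small enough, depending on $n,k,Q$, then there are $\varepsilon_0>0$ and $C$ such that, for $u\in C^{1,\sigma}(B_1)$ with stationary graph,
$$\sup_{B_1}|Du|\le\varepsilon_0\quad\Longrightarrow\quad\|u\|_{C^{1,\sigma}(B_{1/2})}\le C\|u\|_{L^2(B_1)}.\leqno{\bf5.1}$$
From now on $\sigma$ is so small that this holds for each multiplicity up to $Q$.

Third, graphs can be reparametrized \cite{Luc26a}. Suppose that $u$ is sufficiently $C^1$-close on $B_1$ to $Q$ copies of a linear function $\ell$. Then a rotation taking the graph of $\ell$ to $\R^n\times\{0\}$ takes the graph of $u$, near the origin, to the graph of another $Q$-valued $C^{1,\sigma}$ function. If $|\ell|$ is small as well, the rotation can be taken within $C|\ell|$ of the identity, and the new function is defined on $B_{1/2}$. In that case the induced map on small slopes changes distances by a factor of at most $2$.

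Let $\M_Q$ be the class of $u\in C^{1,\sigma}_{\rm loc}(B_1;\A_Q(\R^k))$ with stationary graph, and write $E(u)=\sup_{B_1}|Du|$. Fix exponents $0<\alpha<\alpha'<\gamma(n,Q)$. Constants may now depend on $n,k,Q,\sigma,\alpha,\alpha'$.

\begin{state}{5.2 Lemma.}
For every sufficiently small $\theta>0$ there are $\varepsilon,\tau>0$ with the following property. Suppose that $u\in\M_Q$, that $0$ is one of the values of $u(0)$, and that $E=E(u)\le\varepsilon$. Then either $u$ splits on $B_\tau$, or $\sup_{B_1}|u|\le CE$ and there is a linear function $\ell$ with
$$|\ell|\le E,\qquad\sup_{B_\theta}|Du-D\ell|\le\theta^{\alpha'}E.$$
\end{state}

\pf{Proof:} We have $\G(u(x),u(0))\le E|x|$. If the values of $u(0)$ can be divided into two groups at distance more than $2E$, then $u$ splits on $B_1$. Otherwise $\sup_{B_1}|u|\le C(Q)E$.

Suppose that the lemma fails for a given $\theta<1/4$. Then there are $u_i\in\M_Q$ with $0<E_i=E(u_i)\to0$ which do not split on $B_{1/i}$ and which admit no such $\ell$. By 5.1, a subsequence of $v_i=u_i/E_i$ converges in $C^1(\overline B_{1/4})$ to some $v$. Use the vertical field $(0,\psi(x,y/E_i))$ in the first variation formula. This gives
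$$\int\sum_j\sqrt{g(u_{i,j})}\,g^{ab}(u_{i,j})\,D_av_{i,j}\cdot D_b\bigl(\psi(x,v_{i,j})\bigr)=0,$$
where $g_{ab}$ is the induced metric of the sheet and $g$ is its determinant. The coefficients tend uniformly to $\delta_{ab}$, so $v$ is harmonic.

If the jet of $v$ at $0$ had two distinct values, the $u_i$ would split on a fixed ball for large $i$. So this jet is $Q\pt{(0,D\ell)}$ for a linear $\ell$ with $|\ell|\le1$. By 1.5,
$$\sup_{B_\theta}|Dv-D\ell|\le C\theta^{\gamma(n,Q)}.$$
If $\theta$ is small enough this is at most $\frac12\theta^{\alpha'}$. Then $E_i\ell$ has the required properties for large $i$, a contradiction.

\medskip
It is convenient to state the H\"older estimate in a form which behaves well under rotations. For a subset $\Gamma$ of the jet graph, let $\osc\Gamma$ be the diameter of the set of slopes occurring in $\Gamma$.

\begin{state}{5.3 Lemma.}
There are $\varepsilon>0$ and $C$ such that the following holds for $u\in\M_Q$ with $E(u)\le\varepsilon$. If $0<\rho\le1$ and $\Gamma\subset J_u$ is connected, lies over $B_\rho$ and contains a point over $0$, then
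$$\osc\Gamma\le CE(u)\rho^\alpha.$$
\end{state}

\pf{Proof:} For a single sheet this is classical. We argue by induction on $Q$, noting that $\gamma(n,q)\ge\gamma(n,Q)$ for $2\le q<Q$. Fix $\theta$ admissible in 5.2 and so small that $4\theta^{\alpha'}\le(\theta/4)^\alpha$. Then fix $\tau$ as in 5.2, and take $\varepsilon$ small. Let $\Phi(\rho)$ be the supremum of $\osc\Gamma/E(u)$ over all $u$ and $\Gamma$ as in the statement with $E(u)>0$. Clearly $\Phi\le2$.

Let $\rho\le\theta/4$, and take such $u$ and $\Gamma$, with $E=E(u)$. After a vertical translation, $\Gamma$ contains a point over the origin of $\R^{n+k}$.

Suppose that $u$ splits on $B_\tau$. If $\rho\le\tau$ then $\Gamma$ lies in the jet graph of one summand, and the inductive hypothesis gives $\osc\Gamma\le CE(\rho/\tau)^\alpha$. If $\rho>\tau$ this bound is trivial.

Otherwise let $\ell$ be as in 5.2. Rotate the graph of $\ell$ to $\R^n\times\{0\}$ and dilate by $2/\theta$. If $\varepsilon$ is small, this produces $\tilde u\in\M_Q$ with
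$$E(\tilde u)\le2\theta^{\alpha'}E\le\varepsilon.$$
The heights occurring in $\Gamma$ form a connected set which contains $0$ and is covered by $Q$ balls of radius $E\rho$. So they are at most $2QE\rho$ in size. It follows that $\Gamma$ is carried to a connected set $\tilde\Gamma\subset J_{\tilde u}$ which lies over $B_{4\rho/\theta}$ and contains a point over $0$. Moreover $\osc\Gamma\le2\osc\tilde\Gamma$.

Combining the two cases,
$$\Phi(\rho)\le\max\{C\rho^\alpha,\ 4\theta^{\alpha'}\Phi(4\rho/\theta)\},\qquad\rho\le\theta/4.$$
By the choice of $\theta$, the function $\Psi(\rho)=\rho^{-\alpha}\Phi(\rho)$ satisfies $\Psi(\rho)\le\max\{C,\Psi(4\rho/\theta)\}$ in this range. It is bounded on $[\theta/4,1]$, and hence on $(0,1]$.

\begin{state}{5.4 Theorem.}
Let $n,Q\ge2$, $k\ge1$ and $\sigma>0$. Suppose that $u\in C^{1,\sigma}_{\rm loc}(B_1;\A_Q(\R^k))$ has stationary graph. Then $u\in C^{1,\alpha}_{\rm loc}(B_1)$ for every $\alpha<\gamma(n,Q)$. In particular this holds with
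$$\alpha=\frac c{Q^3(\log Q)^2},$$
where $c>0$ is an absolute constant, and with $\alpha=1/4$ if $Q=3$. There are also $\varepsilon,C>0$, depending on $n,k,Q,\alpha$, such that
$$\sup_{B_1}|Du|\le\varepsilon\quad\Longrightarrow\quad[Du]_{\alpha,B_{1/2}}\le C\sup_{B_1}|Du|.$$
\end{state}

\pf{Proof:} Suppose first that $E(u)\le\varepsilon$, and let $x,x'\in B_{1/2}$ with $|x-x'|<1/4$. Each continuous selection of the jet along the segment from $x$ to $x'$ is a connected subset of $J_u$. Applying 5.3 on $B_{1/2}(x)$ to each selection gives
$$\G(Du(x),Du(x'))\le CE(u)|x-x'|^\alpha.$$
For $|x-x'|\ge1/4$ this is trivial. So the estimate holds for the fixed small $\sigma$ used in 5.1. If the given $\sigma$ is smaller, the same argument shows that $u$ is locally $C^{1,\alpha}$ after the localization below. The constants can thus be taken independent of the given $\sigma$.

For general $u$ and any $x_0\in B_1$, split $u$ near $x_0$ into summands whose jets at $x_0$ each have only one value. After a translation, a rotation and a dilation, each summand satisfies the hypothesis of 5.3 on balls about all points near the origin. The conclusion of 5.3 bounds the oscillation of the tangent planes on connected subsets of the jet graph. Up to a constant factor it therefore survives the return to the original coordinates. As before, it implies that the summand is $C^{1,\alpha}$ near $x_0$.

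The stated values of $\alpha$ come from 4.1, with $c$ halved, and from 3.4.

\pf{5.5 Remarks: (1)} The same proof applies to harmonic functions. One subtracts $\ell$ instead of rotating, and uses 1.2 with Almgren's H\"older estimate in place of 5.1. Thus harmonic functions are $C^{1,\alpha}$ for every $\alpha<\gamma(n,Q)$. By 1.4 this fails for larger exponents. So $\gamma(n,Q)$ is the optimal exponent for the linear problem, and by 3.4 it is independent of $n$ for $n\ge Q+1$.

\pf{(2)} Let $u$ be as in 5.4, with jet $Q\pt{(0,0)}$ at $0$. Suppose that rescalings $u(\rho_ix)/h_i$, with $\rho_i\to0$ and $h_i/\rho_i\to0$, converge locally in $C^1$ to a function $\varphi$ which is homogeneous of degree less than $2$. Then $\varphi$ is harmonic, as in the proof of 5.2, and has vanishing jet at $0$. So Theorems 3.1 and 3.3 apply to such tangent functions of minimal graphs.

\pf{(3)} Consider a two-sided, properly immersed, stable minimal hypersurface whose singular set has zero 2-capacity. Stanbury \cite{Sta26}, refining a theorem of Bellettini \cite{Bel25}, shows that where it is sufficiently close to a hyperplane of multiplicity $Q$, it is a multi-valued $C^{1,\sigma}$ graph with $\sigma=\sigma(n,Q)$. By 5.4 the exponent can be taken to depend on $Q$ alone.

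\section*{6\quad Appendix: A tail estimate}

The following is a localized version of the John--Nirenberg inequality for martingales \cite{Gar73}. We give the proof because it matters that the rate $4^{-i}$ does not depend on $n$. The notation $\mu$, $P_t$ is that of \S4.

\begin{state}{Lemma.}
Let $f\in W^{1,2}_{\rm loc}(\R^n)$ be continuous and of polynomial growth. Suppose that $K,R>0$ and that $t\,P_t|Df|^2(x)\le K^2$ for $|x|\le R$ and $0<t\le1$. Then for each integer $i\ge0$,
$$\mu\Bigl\{f\ge\int f\,d\mu+2Ki\Bigr\}\le4^{-i}+2n\,e^{-R^2/(2n)}.$$
\end{state}

\pf{Proof:} Let $W_s$ be Brownian motion starting at $0$, and put $X_s=P_{1-s}f(W_s)$ for $0\le s\le1$. This is a continuous square-integrable martingale with $X_0=\int f\,d\mu$ and $X_1=f(W_1)$. Let $T$ be the first time at which $|W_s|=R$. If $T\le1$ then some coordinate of $W$ reaches $R/\sqrt n$ in absolute value by time $1$. Hence
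$$\mathbb P(T\le1)\le2n\,e^{-R^2/(2n)}.$$

Put $\tau_0=0$. Let $\tau_{i+1}$ be the first $s\in[\tau_i,1]$ with $|X_s-X_{\tau_i}|=2K$, or $\infty$ if there is none. Let $A_i$ be the event that $\tau_i\le1$ and $\tau_i<T$.

On $A_i$, and conditionally on the past at time $\tau_i$, the vector $W_1$ is Gaussian with mean $W_{\tau_i}\in B_R$ and covariance $(1-\tau_i)I$. By the Gaussian Poincar\'e inequality and the hypothesis, the conditional variance of $X_1$ is at most $K^2$. Optional stopping now gives
$$4K^2\,\mathbb P(A_{i+1})\le\mathbb E\bigl[1_{A_i}(X_{\tau_{i+1}\wedge1}-X_{\tau_i})^2\bigr]\le\mathbb E\bigl[1_{A_i}(X_1-X_{\tau_i})^2\bigr]\le K^2\,\mathbb P(A_i).$$
Thus $\mathbb P(A_i)\le4^{-i}$. If $T>1$ and $X_1-X_0\ge2Ki$, then $A_i$ occurs. This proves the lemma.

\end{document}
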